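\documentclass[11pt]{article}

\usepackage{cite}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\degree}{\mathrm{degree}}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\childrank}{\mathrm{child\_rank}}
\newcommand{\childselect}{\mathrm{child\_select}}
\newcommand{\numdesc}{\mathrm{num\_descendants}}
\newcommand{\prerank}{\mathrm{pre\_rank}}
\newcommand{\preselect}{\mathrm{pre\_select}}
\newcommand{\Num}{\mathcal{N}(\vec{n})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Navigation in ordered trees with polynomially small redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
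We show that an ordered tree with $n$ nodes can be stored in
$2n+O(n^{2/3+\eps})$ bits, for any constant $\eps>0$, so that parent, child,
child rank and degree queries take constant time in the worst case.
The nodes are identified by the numbers $1,\ldots,n$, in an order chosen by the
data structure.
For trees of bounded degree whose entropy is not too small, the term $2n$ can be
replaced by the logarithm of the number of trees with the same degree
distribution.
The best previous structures, of Navarro and Sadakane [TALG 2014] and of
Tsur [2018], have redundancy $O(n/\log^t n)$ for constant $t$.
We also show that no such improvement is possible for subtree sizes:
however the nodes are numbered, a structure that reports subtree sizes with $t$
probes to $w$-bit cells needs $2n+n/w^{O(t)}$ bits.
\end{abstract}

\section{Introduction}

One of the oldest problems on succinct data structures is to store an ordered
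tree so that one can move quickly from a node to its parent or to one of its
children~\cite{Jacobson89}.
There are $2^{2n-\Theta(\log n)}$ ordered trees with $n$ nodes, and the space
that a structure uses beyond the logarithm of this number is its
\emph{redundancy}.
Many structures have redundancy $o(n)$ and constant query time
(see for example~\cite{MunroR01,BenoitDMRRR05,FarzanM14}).
The smallest redundancy is achieved by Navarro and Sadakane~\cite{NavarroS14},
and it is $O(n/\log^t n)$ for an arbitrary constant $t$.

Less space is needed when the degrees are known.
Let $n_i$ count the nodes with $i$ children, and let $\Num$ count the trees that
have the same vector $\vec{n}=(n_0,n_1,\ldots)$.
Jansson et al.~\cite{JanssonSS12} obtained constant query time with
$\log\Num+O(n\log\log n/\log n)$ bits, and Tsur~\cite{Tsur18} lowered the second
term to $O(n/\log^t n)$.

The structures of~\cite{NavarroS14,Tsur18} rely on the aB-trees of
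P\u{a}tra\c{s}cu~\cite{Patrascu08}, which suggests the question whether
$n/\mathrm{polylog}(n)$ is a limit of this technique or of the problem.
For dictionaries, polynomially smaller redundancy is
possible~\cite{Yu20,HuLYZZ25}.
It is impossible for rank queries on bit strings~\cite{PatrascuV10}, for range
minimum queries~\cite{LiuY20}, and for matching parentheses with non-adaptive
probes~\cite{Viola09}.
In terms of trees, these lower bounds assume that a node is identified by its
position in a prescribed traversal.
However, a tree does not come with names for its nodes, and different
representations name them differently.

In this paper, the data structure chooses a \emph{numbering} of the tree, that
is, a bijection between the nodes and $[n]=\{1,\ldots,n\}$.
Queries receive and return these numbers.
Thus, as with preorder numbers, data associated with the nodes can be kept in a
plain array of length $n$.
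We show that the answer to the question depends on the query
(see Table~\ref{tab:queries}).
The first four queries in the table are the \emph{navigation queries}.
They also give the siblings of a node.
Our upper bound is for the word RAM with $\Theta(\log n)$-bit words, and it
includes the space of all lookup tables.

\begin{theorem}\label{thm:upper}
Let $\eps>0$ be a constant.
Every ordered tree with $n$ nodes has a numbering and a data structure of
$2n+O(n^{2/3+\eps})$ bits that answers the navigation queries in constant
worst-case time.
If the degrees are bounded by a constant and $\log\Num\geq n/\log^c n$ for a
constant $c\geq 0$, then $\log\Num+O(n^{2/3+\eps})$ bits suffice.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that the following holds for all large $n$ and all
$w\geq\log n$ and $t\geq1$ with $w^{Ct}\leq n$.
Consider a deterministic cell-probe structure with $w$-bit cells that assigns an
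arbitrary numbering to every ordered tree with $n$ nodes, and stores different
trees differently.
Suppose that it answers, with $t$ probes per query, either
\begin{enumerate}
\item[(i)] $\numdesc$, or
\item[(ii)] the navigation queries and one of $\prerank$ and $\preselect$.
\end{enumerate}
Then it uses at least $2n+n/w^{Ct}$ bits.
\end{theorem}

Hence, for these queries the redundancy of~\cite{NavarroS14} is optimal under
every numbering, up to the constant in the exponent.
Part~(ii) also shows that Theorem~\ref{thm:upper} is false for the preorder
numbering.
We note two limitations.
The structure of Theorem~\ref{thm:upper} is built by exhaustive search, and we do
not know how to build it in polynomial time.
Also, we do not determine the redundancy of depth, height, level ancestor and
lowest common ancestor queries under a free numbering.

\begin{table}
\caption{Redundancy for constant query time when the structure chooses the
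numbering. The last two rows assume that navigation is also supported.
\label{tab:queries}}
\medskip
\centering
\begin{tabular}{lll}
\toprule
Query & Answer & Redundancy \\
\midrule
$\parent(x)$ & parent of $x$, if there is one & $O(n^{2/3+\eps})$ \\
$\degree(x)$ & how many children $x$ has & $O(n^{2/3+\eps})$ \\
$\childselect(x,i)$ & child number $i$ of $x$ & $O(n^{2/3+\eps})$ \\
$\childrank(x)$ & which child of its parent $x$ is & $O(n^{2/3+\eps})$ \\
\midrule
$\numdesc(x)$ & size of the subtree rooted at $x$ & $n/\log^{\Theta(1)}n$ \\
$\prerank(x)$ & position of $x$ in preorder & $n/\log^{\Theta(1)}n$ \\
$\preselect(i)$ & node at position $i$ in preorder & $n/\log^{\Theta(1)}n$ \\
\bottomrule
\end{tabular}
\end{table}

Like earlier structures, ours cuts the tree into blocks of poly-logarithmic size.
We cannot afford to waste even one bit per block, so we can store neither
pointers between the blocks nor prefix sums of their sizes.
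Instead, we group the blocks into classes such that the blocks of a class have
equal numbers of nodes and codes of equal length.
Numbers and addresses are then easy to compute, and the way the blocks are
connected is described by one permutation per class.
A permutation and its inverse cannot be evaluated in constant time with small
redundancy~\cite{Golynski09}.
Our main idea is that they never have to be evaluated.
We realize each permutation by a switching network, and spread the layers of the
network along the blocks from top to bottom.
A navigation query crosses one edge of the tree, and therefore only $O(1)$
layers.
Many settings of the switches describe the same tree, and we use the choice among
them to store other data.

Sections~\ref{sec:decomposition}--\ref{sec:choice} describe the four components
of the structure: a tree decomposition, aB-trees without redundancy, the
networks, and the use of the free choice.
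Section~\ref{sec:structure} combines them to prove Theorem~\ref{thm:upper}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Tree decomposition}\label{sec:decomposition}

We assume that $n$ is large and $\eps<1/3$, and we prove the two parts of
Theorem~\ref{thm:upper} together.
For the first part let $p_d=2^{-d-1}$ and $c=0$.
For the second part let $p_d=n_d/n$.
For the given tree $T$ define
\[ I=\sum_{x\in T}\log\frac{1}{p_{\degree(x)}}. \]
In the first case $I=2n-1$.
In the second case $\Num=\frac1n\binom{n}{n_0,n_1,\ldots}$ and the degrees are
bounded, so $\log\Num\leq I\leq\log\Num+O(\log n)$.
In both cases $I\geq n/\log^c n$, and our goal is to use $I+O(n^{2/3+\eps})$
bits.

Let $S=2\lceil\log^{c+6}n\rceil$, $\Delta=\lceil\log^2n\rceil$ and
$\rho=\log^4 n$.
An integer $k$ with $2\leq k\leq\log n$ will be fixed in Section~\ref{sec:aB}.
A node is \emph{big} if it has more than $\Delta$ children.
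A \emph{bundle} is a nonempty sequence of at most $S/2$ nodes.
The following procedure grows a bundle into a \emph{block}, and may create new
bundles.
\begin{enumerate}
\item Put the nodes of the bundle in a queue.
\item Repeat $S$ times, or until the queue is empty: remove the first node, and
append its children to the queue unless the node is big.
The removed nodes form a \emph{segment} of the block.
\item If the queue is empty, stop. The block is \emph{final}.
\item If the queue has more than $S$ nodes, cut it into bundles of $S/2$ nodes
(the last may be shorter) and stop. The block is \emph{wide}.
\item If the block has fewer than $k$ segments, go to step~2.
Otherwise, let $q$ be the length of the queue.
Cut the queue into bundles of $\lceil q/2\rceil$ and $\lfloor q/2\rfloor$ nodes,
omitting the second if it is empty, and stop.
The block is \emph{regular}.
\end{enumerate}
The root of $T$ forms a bundle, and every big node creates bundles by cutting the
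sequence of its children as in step~4.
We grow every bundle into a block.
Then every node of $T$ is in exactly one segment.
A segment starts with at most $S$ nodes in the queue, so it contains all of them.
In particular, a wide block creates at most $2\Delta$ bundles.

The \emph{symbol} of a node is $*$ if the node is big, and otherwise it is the
degree of the node.
The alphabet is $\Sigma=\{i\leq\Delta\colon p_i>0\}\cup\{*\}$.
Let $d(i)=i$ and $d(*)=0$, and for a string $A$ let $d(A)=\sum_j d(A[j])$.
Inside a segment we navigate as in the level order representation of
Jacobson~\cite{Jacobson89}.

\begin{observation}\label{obs:index}
Suppose that a segment starts with $q$ nodes in the queue, and that its symbols
form the string $A$.
Give these $q$ nodes, followed by the nodes appended during the segment, the
indices $1,2,\ldots$.
Then $q\leq|A|$, and the segment consists of the nodes with indices
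$1,\ldots,|A|$.
If node $j\leq|A|$ is not big, its $i$-th child has index $q+d(A[1..j-1])+i$.
A node with index $y>|A|$ is in position $y-|A|$ of the queue when the segment
ends.
\end{observation}

Define \emph{weights} by $\omega(i)=(1-n^{-2})p_i$, $\omega(*)=n^{-2}$ and
$\omega(A)=\prod_j\omega(A[j])$.
The decisions of the procedure depend only on the size $q$ of the bundle and on
the symbols of the removed nodes.
We call $A$ a \emph{block string for $q$} if the procedure, when it starts with
$q$ nodes and sees the symbols of $A$, stops exactly at the end of $A$.

\begin{lemma}\label{lem:weight}
For every $q\leq S/2$, the block strings for $q$ have total weight at most $1$,
and those of wide blocks have total weight at most $2^{-2\rho}n^{-2}$.
\end{lemma}
\begin{proof}
The block strings for $q$ form a prefix-free set and
$\sum_{a\in\Sigma}\omega(a)\leq1$, which gives the first claim.
There is a constant $c_0\geq1$ such that
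$\sum_a\omega(a)e^{\theta(d(a)-1)}\leq e^{c_0\theta^2}$ for $0\leq\theta\leq1/2$.
In the first case this follows from
$\sum_d 2^{-d-1}e^{\theta(d-1)}=1/(1-(e^\theta-1)^2)$.
In the second case it follows from Hoeffding's lemma, since $p$ has bounded
support and mean less than $1$.
The string $A$ of a wide block has length $iS$ for some $i\leq k$, and
$d(A)-|A|>S/2$.
Taking $\theta=1/(4c_0k)$, the total weight of these strings is at most
\[ k\,e^{-\theta S/2+c_0\theta^2kS}=k\,e^{-S/(16c_0k)}=2^{-\Omega(\log^5n)}.
\qedhere \]
\end{proof}

\section{Exact aB-trees}\label{sec:aB}

We store the segments with a variant of the aB-tree~\cite{Patrascu08}.
The original structure loses a little space when the number of strings with a
given value at a node is not a power of two.
We refine the values so that this number is always a power of two.

The \emph{profile} of a nonempty string $A$ over $\Sigma$ is
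\[ \Bigl(|A|,\ d(A),\ \min_{0\leq j<|A|}\bigl(d(A[1..j])-j\bigr),\
\omega(A)\Bigr). \]
The profile of a concatenation is determined by the profiles of its parts.
Strings of length at most $S$ have $\log^{O(1)}n$ different profiles.
Indeed, in the first case $\omega(A)$ is determined by $|A|$, $d(A)$ and the
number of occurrences of $*$, and in the second case $|\Sigma|=O(1)$.

\begin{lemma}\label{lem:aB}
One can assign a \emph{summary} and a \emph{code} to every nonempty string $A$ of
length at most $S$, with the following properties.
\begin{enumerate}
\item There are $\log^{O(1)}n$ summaries, and the summary determines the profile.
\item For every summary $\sigma$ there is an integer $\ell(\sigma)$ such that the
code is a bijection from the strings with summary $\sigma$ onto
$\{0,1\}^{\ell(\sigma)}$.
\item Given the summary and access to the code, one can compute $A[j]$,
$d(A[1..j])$, and the least $j$ with $d(A[1..j])\geq y$ in constant time, using
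tables of $n^{o(1)}$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
A string of length $1$ is its own summary, and its code is empty.
Let $B=\lceil\sqrt{\log n}\rceil$.
Cut a longer string $A$ into $\min(B,|A|)$ parts of almost equal lengths, at
positions that depend only on $|A|$.
Let $(\sigma_1,\sigma_2,\ldots)$ be the tuple of the summaries of the parts.
The tuple determines the profile $\alpha$ of $A$ and the number
$e=\sum_i\ell(\sigma_i)$.
For every pair $(\alpha,e)$, partition the set of all tuples that give this pair
into groups whose sizes are distinct powers of two.
If the tuple of $A$ is in the group of size $2^f$, the summary of $A$ is
$(\alpha,e,f)$.
The code of $A$ is the $f$-bit index of the tuple in its group, followed by the
codes of the parts.

Property~2 holds by induction, with $\ell(\alpha,e,f)=e+f$.
It implies that $e+f\leq S\log|\Sigma|$, which gives Property~1.
Consequently $f=O(B\log\log n)=o(\log n)$.
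A query descends the recursion, whose depth is $\lceil\log_BS\rceil=O(1)$.
At each level, a table indexed by the summary, the first $f$ bits of the code and
the argument of the query gives the relevant part, its summary, the offset of its
code, and the length and $d$ value of the prefix before it.
\end{proof}

The \emph{class} of a block, or of a block string for $q$, is
$P=(q,\sigma_1,\sigma_2,\ldots)$, where $q$ is the size of the bundle and
$\sigma_i$ is the summary of the $i$-th segment.
The number of summaries does not depend on $k$.
We fix $k=\Theta(\log n/\log\log n)$ such that there are at most $n^{\eps/5}$
classes.

Let $\ell(P)=\sum_i\ell(\sigma_i)$.
The class determines the length of the queue after every segment, and whether the
queue becomes empty inside a segment.
Therefore, replacing the segments of a block string by strings with the same
summaries gives a block string of the same class.
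All these $2^{\ell(P)}$ strings are of the same kind (final, wide or regular) and
have the same weight $\omega(P)$.
Define
\[ Q(P)=\begin{cases}
2^{2\rho}\,2^{\ell(P)}\omega(P) & \text{if $P$ is wide,}\\
2^{\ell(P)}\omega(P) & \text{otherwise.}
\end{cases} \]
Lemma~\ref{lem:weight} gives the following.

\begin{observation}\label{obs:Q}
Every class satisfies $Q(P)\leq1$.
For every $q$, the sum of $Q(P)$ over the classes with bundle size $q$ is at most
$1+n^{-2}$.
\end{observation}

\section{Switching networks}\label{sec:network}

Let $M$ be a multiple of $D$.
A \emph{layer} is a partition of $[M]$ into sets of size $D$, called
\emph{switches}, and a \emph{network} is a sequence of layers.
A \emph{setting} chooses a permutation of every switch.
Each layer then permutes $[M]$, and the network computes the composition of these
permutations.
Munro et al.~\cite{MunroRRR12} used switching networks to store permutations.
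We need a shallow network in which every permutation has nearly its fair share of
the settings.
Related results for $D=2$ appear in~\cite{Czumaj15,OpenAI26}.
We prove the version we need with the Fourier method of Diaconis and
Shahshahani~\cite{DiaconisS81}.

\begin{lemma}\label{lem:network}
Let $D$ be larger than an absolute constant, let $M$ be a multiple of $D$, and
let $L\geq506\log M/\log D$.
There is a network with $L$ layers in which a uniformly random setting computes
each permutation of $[M]$ with probability at least $1/(2M!)$.
\end{lemma}

We use standard facts on the symmetric group~\cite{Sagan01}.
Its irreducible representations are indexed by the Young diagrams $\lambda$ with
$M$ cells, and the dimension $f_\lambda$ is the number of standard tableaux of
shape $\lambda$.
Let $K_\lambda$ be the dimension of the subspace that is fixed by all the
permutations that one layer can compute.
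By Young's rule, $K_\lambda$ is the number of \emph{chains} of diagrams
$\emptyset=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^{M/D}=\lambda$
in which every step adds $D$ cells in distinct columns.

\begin{lemma}\label{lem:kostka}
If $D\geq7$ then $K_\lambda\leq2f_\lambda^{1-\gamma}$, where
$\gamma=\log D/(42\log M)$.
\end{lemma}
\begin{proof}
A step has \emph{excess} $e$ if it adds cells to exactly $e+1$ rows, and it is
\emph{mixed} if $e\geq1$.
The excess of a chain is the sum over its steps.
Let $x=\log f_\lambda/(21\log M)$.

Consider a step with excess $e$ that adds $c_r$ cells to row $r$.
Since the cells are in distinct columns, they can be added one at a time in
$D!/\prod_rc_r!\geq D!/(D-e)!\geq D^{e/2}$ orders.
Thus, a chain with excess greater than $x$ is refined by at least $D^{x/2}$
standard tableaux.
A tableau refines at most one chain, so there are at most $f_\lambda D^{-x/2}$
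such chains, and this number equals $f_\lambda^{1-\gamma}$.

In a chain with excess at most $x$, the mixed steps are described by at most $2x$
triples (step, row, number of cells).
Hence there are at most $(M^3+1)^{2x}\leq M^{7x}=f_\lambda^{1/3}$ ways to choose
them.
Fix one way, and let $\mathcal{P}$ be the set of chains with exactly these mixed
steps.
For three chains $(\alpha^i),(\beta^i),(\nu^i)$ in $\mathcal{P}$, viewed as
sequences of vectors of row lengths, consider the sequence
\[ \bigl(\alpha^i+2\beta^i+(D-3)\nu^i\bigr)/D. \]
In a mixed step it changes as the three chains do.
In any other step each of the three chains adds $D$ cells to one row, and the new
sequence adds $1$, $2$ and $D-3$ cells to these rows.
So its vectors are integral, and they are diagrams because a convex combination
of non-increasing vectors is non-increasing.
The sequence grows from $\emptyset$ to $\lambda$ by $D$ cells per step, so some
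standard tableau refines it, and this tableau determines the sequence.
The subsets of $\{1,2,D-3\}$ have distinct sums, so the sequence determines the
three chains.
Therefore $|\mathcal{P}|^3\leq f_\lambda$, and at most
$f_\lambda^{2/3}\leq f_\lambda^{1-\gamma}$ chains have excess at most $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Liebeck and Shalev~\cite{LiebeckS04} proved that
$\sum_\lambda1/f_\lambda=2+O(1/M)$.
The trivial and the sign representations contribute $2$ to this sum.
As $M\geq D$ is large, the other representations satisfy
$\sum1/f_\lambda\leq1/2$ and $f_\lambda\geq\sqrt M$.
For them $f_\lambda^{\gamma/2}\geq D^{1/168}\geq2$, so Lemma~\ref{lem:kostka}
gives $K_\lambda/f_\lambda\leq f_\lambda^{-\gamma/2}$.
For the sign representation $K_\lambda=0$.

Choose $L'=\lceil6/\gamma\rceil$ layers independently and uniformly, and let
$\mu$ be the distribution of the permutation computed by a random setting.
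The Fourier transform of $\mu$ at $\lambda$ is a product
$\Pi_{L'}\cdots\Pi_1$, where $\Pi_i$ is the orthogonal projection onto the
subspace fixed by layer $i$.
By Schur's lemma, $\E\,\Pi_i$ is $K_\lambda/f_\lambda$ times the identity.
Using $\Pi_i^2=\Pi_i$ and taking expectations over $\Pi_{L'},\ldots,\Pi_1$ in
this order, we get
$\E\,\|\hat\mu(\lambda)\|^2=f_\lambda(K_\lambda/f_\lambda)^{L'}$ for the
Frobenius norm.
By Plancherel's formula,
\[ \E\Bigl[M!\sum_\pi\Bigl(\mu(\pi)-\frac1{M!}\Bigr)^2\Bigr]
=\sum_{\lambda\text{ nontrivial}}f_\lambda^2
\Bigl(\frac{K_\lambda}{f_\lambda}\Bigr)^{L'}\leq\frac12. \]
Fix layers for which the expression in the brackets is at most $1/2$, and use
them twice.
By the Cauchy--Schwarz inequality, every $\pi$ satisfies
\[ \Bigl|(\mu*\mu)(\pi)-\frac1{M!}\Bigr|
=\Bigl|\sum_{\xi}\Bigl(\mu(\xi)-\frac1{M!}\Bigr)
\Bigl(\mu(\xi^{-1}\pi)-\frac1{M!}\Bigr)\Bigr|\leq\frac1{2M!}. \]
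Finally, $2L'\leq L$, and adding layers does not decrease the smallest
probability.
\end{proof}

\section{Storing a free choice}\label{sec:choice}

Suppose that we have to store a vector, and every vector in some set $Z$ is
acceptable.
The next lemma gets back almost $\log|Z|$ bits while keeping constant access
time, provided that a somewhat longer array is stored at the same time.
Using a free choice to carry data is the idea of bits-back
coding~\cite{HintonC93}.
Using a long array to make a linear map locally computable is the idea behind the
augmented retrieval of Hu et al.~\cite{HuLYZZ25}.
Let $\F$ be the field with $2^b$ elements, where $b=\lceil\frac13\log n\rceil$.
Its multiplication table takes $O(n^{2/3}\log n)$ bits.

\begin{lemma}\label{lem:choice}
For $2\leq s\leq n$ there is $G=O(s\log^2s)$ with the following property.
For every family $\mathcal{Z}$ of at most $n$ nonempty subsets of $\F^s$ there is
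a table of $O(G^2\log^2n)$ bits such that, for every $Z\in\mathcal{Z}$ and
$u\in\F^G$, there is $z\in Z$ for which $(z,u)$ can be stored in
\[ Gb+\log\frac{|\F|^s}{|Z|}+O(\log n) \]
bits.
Using the table, each coordinate of $z$ and $u$ is computed in constant time.
\end{lemma}
\begin{proof}
Let $H=(h_{j-i})_{j,i\in[s]}$ be a Toeplitz matrix over $\F$.
Computing $Hz$ amounts to multiplying a polynomial by a fixed polynomial.
Polynomials of degree $O(s)$ can be multiplied by a bilinear algorithm with
$O(s\log s\log\log s)$ operations over any field~\cite{CantorK91}.
Hence there is a program that sets $(y_1,\ldots,y_s)=z$ and performs
$G_0=O(s\log^2s)$ instructions
\[ y_{s+g}\gets\alpha_gy_{a(g)}+\beta_gy_{a'(g)}
\qquad(g=1,\ldots,G_0;\ \ a(g),a'(g)<s+g), \]
after which $(Hz)_j=y_{o(j)}$ for some fixed indices $o(j)$.
A \emph{seed} consists of such a program and a vector $r\in\F^s$.
Let $G=G_0+s$.

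Given a seed, $Z$ and $u$, modify instruction $g$ by adding $u_g$ to its result.
By linearity, we now have $y_{o(j)}=(Hz)_j+v_j$, where $v_j$ depends only on the
program and on $u$.
Let $\kappa=\max(0,\lfloor\log_{|\F|}(|Z|/2)\rfloor)$.
We say that $z$ \emph{fits} if $y_{o(j)}+r_j=u_{G_0+j}$ for all $j\leq\kappa$.
If $z\in Z$ fits, we store $\kappa$, all the values $y_i$, and the last
$s-\kappa$ coordinates of $u$.
Each of the other coordinates of $u$ is determined by the seed and at most three
of the values $y_i$.
We stored $G+s-\kappa$ field elements, and
$(s-\kappa)b\leq\log(|\F|^s/|Z|)+b+1$.

It remains to choose the seed.
Let $H$ and $r$ be uniformly random.
For every $H$, a given $z$ fits with probability $|\F|^{-\kappa}$.
If $z\neq z'$ then $H(z-z')$ is uniform: if $i$ is the first coordinate in which
they differ, then row $j$ is the first whose product with $z-z'$ involves
$h_{j-i}$.
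Both vectors fit if and only if $z$ fits and the first $\kappa$ coordinates of
$H(z-z')$ are zero, so the two events are independent.
For $\kappa>0$, Chebyshev's inequality shows that no $z\in Z$ fits with
probability at most $|\F|^\kappa/|Z|\leq1/2$.
For $\kappa=0$ every $z$ fits.
There are at most $n2^{Gb}$ pairs $(Z,u)$, so some list of
$Gb+\lceil\log n\rceil+1$ seeds contains a successful seed for every pair.
This list is the table, and we store the index of the seed with the pair.
\end{proof}

\section{The data structure}\label{sec:structure}

Let $m=\lceil n^{1/3}\rceil$ and $D=\lceil\sqrt{\log n}\rceil$.
Since $k=\Theta(\log n/\log\log n)$, there is a constant integer $\tau$ such that
$L=(k-1)\tau$ is at least $506\log(m+D)/\log D$.
For every multiple $M\leq m+D$ of $D$, fix a network on $[M]$ with $L$ layers as
in Lemma~\ref{lem:network}.

We first partition the blocks into \emph{chunks}.
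There are at most $n/S$ regular blocks.
Joining each one to the regular block that created its bundle, if there is such a
block, gives a binary forest.
Delete $O(n/(Sm))$ edges so that every component has at most $m$ blocks, and pack
the components greedily into $N=O(n/(Sm))$ chunks, $N\geq1$, with at most $m$
regular blocks each.
A final or wide block whose bundle was created by a regular block joins the chunk
of that block.
The remaining blocks join the first chunk.
A block is \emph{implicit} if its bundle was created by a regular block of the
same chunk, and otherwise it is \emph{explicit}.

We next describe the layout of one chunk.
Let $m_P$ be the number of its blocks of class $P$.
Let $M_P$ be $m_P$ rounded up to a multiple of $D$ if $P$ is regular, and let
$M_P=m_P$ otherwise.
A class with $m_P>0$ has one \emph{array} of $M_P$ \emph{slots} for each of its
segments.
The $i$-th segment of a block will occupy a slot in the $i$-th array of its
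class.
The position of the block in the first array is its \emph{entrance}, and its
position in the last array is its \emph{exit}.
A final or wide block has the same position in all the arrays.
A regular class has its own copy of the network on $[M_P]$.
The position of a regular block in array $i+1$ is obtained from its position in
array $i$ by applying layers $(i-1)\tau+1,\ldots,i\tau$.

The \emph{type} of a regular block of class $P$ is $J=(P,P_1,P_2)$.
Here $P_a$ is the class of the block grown from its $a$-th bundle if that block
exists and is implicit, and otherwise $P_a=\bot$.
Let $m_J$ be the number of blocks of type $J$ in the chunk.
For every $J$ we reserve an interval of $m_J$ exits of $P$, and for each
$P_a\neq\bot$ an interval of $m_J$ entrances of $P_a$.
No exit and no entrance is reserved twice.
The $j$-th exit of the first interval is \emph{attached} to the $j$-th entrance
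of each of the others.
The explicit blocks receive fixed distinct entrances that are not reserved.

The chunk has at most $s=Lm$ switches.
We set them with a \emph{control vector} $z\in\F^s$: the permutation of the
$i$-th switch is given by $z_i$, read as an integer, modulo $D!$.
The vector places the blocks from the top down.
The entrances of the explicit blocks are fixed, the entrance of a block
determines its exit, and an implicit block receives the entrance for its bundle
that is attached to the exit of its creator.
We call $z$ \emph{valid} if, in this process, the exit of every regular block
lies in the interval reserved for its type.
In this case different blocks occupy different slots, by induction, because the
networks and the attachments are injective.
Define
\[ \Gamma=\log\frac{\prod_{P\text{ regular}}m_P!}{\prod_Jm_J!}\geq0. \]

\begin{lemma}\label{lem:valid}
The set $Z$ of valid control vectors of a chunk is nonempty, and
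$\log(|\F|^s/|Z|)\leq\Gamma+O(n^{\eps/5}\log^2n)$.
\end{lemma}
\begin{proof}
For every type, choose a bijection between its blocks and its reserved exits.
There are $\prod_Jm_J!$ choices.
A choice gives an exit to every regular block and an entrance to every block, and
these are distinct within a class.
For every regular class $P$, extend the map from entrances to exits to a
permutation of $[M_P]$.
If the networks compute these permutations under $z$, then by induction from the
top, $z$ is valid and produces the chosen exits.
So different choices give disjoint sets of valid vectors.

Every permutation of a switch is given by at least $|\F|/D!-1$ field elements.
By Lemma~\ref{lem:network},
\[ \frac{|Z|}{|\F|^s}\geq\Bigl(1-\frac{D!}{|\F|}\Bigr)^s\,
\prod_Jm_J!\prod_{P\text{ regular}}\frac1{2M_P!}. \]
The lemma follows since $sD!/|\F|=n^{o(1)}$, $M_P!\leq m_P!\,(m+D)^D$, and there
are at most $n^{\eps/5}$ classes.
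\end{proof}

Explicit blocks need pointers.
The next lemma shows that wide blocks and big nodes leave enough room for the
pointers they cause.
Let
\[ E=\rho\cdot(\text{number of wide blocks})
+\frac12\sum_{x\text{ big}}\bigl(\degree(x)-2\log n\bigr), \]
and let $\ell(T)$ be the total length of the codes of all the segments.

\begin{lemma}\label{lem:space}
$\ell(T)+\sum_{\mathrm{chunks}}\Gamma+2E\leq I+O(n^{2/3})$.
\end{lemma}
\begin{proof}
Define $Q(\bot)=n^{-2}$.
For a type $J=(P,P_1,P_2)$, let $Q_J$ be the product of $Q(P_a)$ over the one or
two bundles that a block of class $P$ creates.
The class $P$ determines the sizes of these bundles.
By Observation~\ref{obs:Q}, the sum of $Q_J$ over the types that start with $P$
is at most $(1+2n^{-2})^2$.
By the multinomial theorem, with $J$ ranging over these types,
\[ \frac{m_P!}{\prod_Jm_J!}\prod_JQ_J^{m_J}\leq(1+2n^{-2})^{2m_P}. \]
Take logarithms and sum over the regular classes and the chunks.
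Every implicit block contributes one factor $Q(P)$ for its own class $P$, and
every factor $Q(\bot)$ comes from one of the $O(n^{2/3}/S)$ deleted edges.
Since $Q(P)\leq1$, we may include the explicit blocks as well, and we obtain
\[ \sum_{\mathrm{chunks}}\Gamma\leq\sum_{\mathrm{blocks}}\log\frac1{Q(P)}
+O(n^{2/3}). \]
By the definition of $Q$, the value $\ell(P)+\log(1/Q(P))$ equals
$\log(1/\omega(P))$, minus $2\rho$ if $P$ is wide.
Finally, big nodes occur only when $p_d=2^{-d-1}$, so
\[ \sum_{\mathrm{blocks}}\log\frac1{\omega(P)}
\leq I+O(1)-\sum_{x\text{ big}}\bigl(\degree(x)-2\log n\bigr). \qedhere \]
\end{proof}

We now choose the control vectors and store them together with the codes.
The \emph{text} of a chunk lists, array by array and slot by slot, the codes of
the segments.
An unused slot gets a string of zeros of the same length as the other slots of
its array.
We pad the text to a whole number of field elements.
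The text depends on the control vector of its chunk, but its length does not.
Order the chunks by non-increasing text length, and let $R$ be the concatenation
of the texts.
An array has fewer than $D$ unused slots, so $R$ has
$\ell(T)+O(n^{2/3+\eps})$ bits.
Apply Lemma~\ref{lem:choice} to the sets $Z_1,\ldots,Z_N$ of valid vectors of the
chunks.
Here $G=O(m\log^3n)$.

Suppose first that $R$ has at least $NG$ field elements.
Then for every $i$, the first $i$ texts have at least $iG$ elements.
Choose any $z^1\in Z_1$ and store it plainly.
For $i=1,\ldots,N-1$, let $u^i$ consist of elements $(i-1)G+1,\ldots,iG$ of $R$.
This vector is determined by $z^1,\ldots,z^i$.
Use Lemma~\ref{lem:choice} to choose $z^{i+1}\in Z_{i+1}$ and to store
$(z^{i+1},u^i)$.
Store the rest of $R$ plainly, and keep a pointer to every stored pair.
By Lemmas~\ref{lem:valid} and~\ref{lem:space}, the space is
\[ \ell(T)+\sum_{\mathrm{chunks}}\Gamma+O(n^{2/3+\eps})
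\leq I-E+O(n^{2/3+\eps}). \]
If $R$ has fewer than $NG$ elements, choose arbitrary valid vectors and store
everything plainly.
This takes $O(NGb)=O(n\log^4n/S)$ bits, which is at most $I/2$.
By Lemma~\ref{lem:space}, $I/2\leq I-E+O(n^{2/3})$, so the same bound holds.
In both cases, we can read the permutation of a switch, or $O(\log n)$
consecutive bits of $R$, in constant time.

To number the nodes, go over all the arrays slot by slot, and give every slot as
many consecutive \emph{provisional numbers} as the segments of its array have
nodes.
The nodes of a segment take the numbers of its slot in order.
Only $U=O(Nn^{\eps/5}kDS)$ provisional numbers belong to unused slots.
We pair the used numbers above $n$ with the unused numbers in $[n]$, and exchange
the numbers in every pair.
The result is a bijection between the nodes and $[n]$.

Besides $R$ and the control vectors, the data structure contains the following.
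\begin{itemize}
\item Search structures for disjoint intervals.
One finds the array that contains a provisional number, and the others find the
reserved interval that contains a given entrance or exit of a given class and
chunk.
Every array and every reserved interval has a record of $O(\log n)$ bits.
For an array it gives the chunk, the class, the segment index, and where its
numbers, codes and switches start.
For an interval it gives the attached intervals and their arrays.
There are $O(Nn^{3\eps/5})$ intervals, in a universe of polynomial size.
We store their endpoints in tries of constant depth and degree
$\Theta(n^{\eps/5})$, in which every missing child is replaced by the answer for
its whole range.
This takes $O(Nn^{4\eps/5}\log n)$ bits.
\item Static dictionaries~\cite{FredmanKS84} that map the first slot of every
explicit block to the creator of its bundle and the index of the bundle, and
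back.
The creator is given by the last slot of a block or by the number of a big node.
We also store the number of the root and the degrees of the big nodes.
The cost is $O(\log n)$ bits per deleted edge, $O(\Delta\log n)=o(\rho)$ bits per
wide block, and $O((1+d/S)\log n)=o(d)$ bits per big node of degree $d$.
The total is at most $E+O(n^{2/3})$.
\item A dictionary of the exchanged numbers, of $O(U\log n)$ bits.
\item Tables for the classes, the networks, the permutations of $[D]$ and their
inverses, and the field, and the tables of Lemmas~\ref{lem:aB}
and~\ref{lem:choice}.
They take $n^{2/3}\log^{O(1)}n$ bits.
\end{itemize}
Altogether, the space is $I+O(n^{2/3+\eps})$ bits.

It remains to answer the queries.
From the number of a node $x$ we obtain its provisional number, and then its
array, its slot, and its index $j$ in its segment.
The class gives the summary of the segment and the length $q$ of the queue at its
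start, and the slot gives the location of the code.
So we can apply Lemma~\ref{lem:aB} to the string $A$ of the segment.
Conversely, a slot and an index give the number of a node.
The value $\degree(x)$ is $A[j]$, or is found in a dictionary if $A[j]=*$.

Consider $\childselect(x,i)$.
The $y$-th node of a bundle has index $y$ in the first segment of its block.
If $x$ is big, the child is in bundle $\lceil2i/S\rceil$ of $x$, and the
dictionary gives the slot.
Otherwise, compute the index $y$ of the child by Observation~\ref{obs:index}.
If $y\leq|A|$, the child is in the same slot.
If $y>|A|$ and the block has another segment, the child has index $y-|A|$ in that
segment, and we find its slot by applying at most $\tau$ layers.
In the remaining case, $y-|A|$ and the class determine the bundle of the child
and its position in the bundle.
The first slot of the block of this bundle is in the dictionary if the block is
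explicit.
Otherwise it is the entrance attached to the current exit.

For $\parent(x)$ and $\childrank(x)$ we reverse these steps.
If $j>q$, the parent is the least $j'$ with $d(A[1..j'])\geq j-q$, and the rank
is $j-q-d(A[1..j'-1])$.
If $j\leq q$ and $x$ is not the root, we apply at most $\tau$ layers backwards,
or follow an attachment backwards, or use the dictionary.
This leads either to a big node, which is the parent, or to the segment during
which $x$ was appended to the queue.
In the first case the rank follows from $j$ and the index of the bundle.
In the second case we know the position of $x$ in the queue at the end of that
segment, and hence its index there, and we continue as in the case $j>q$.
Every query takes constant time, and Theorem~\ref{thm:upper} is proved.

\section{The lower bound}\label{sec:lower}

The notation of this section is independent of the previous sections.
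We show that in a memory with small redundancy, erasing a random $\delta$
fraction of the cells destroys about a $\delta$ fraction of the information in
any function of the memory.
We then find a function of the tree that survives much better.
Giving frequently probed cells to the decoder is taken from P\u{a}tra\c{s}cu and
Viola~\cite{PatrascuV10}, and recovering from deleted cells was used by
Golynski~\cite{Golynski09}.

\begin{lemma}\label{lem:erasure}
Let $Y$ be a random content of $s$ cells of $w$ bits, and let $X$ and $W$ be
functions of $Y$.
Let $R\subseteq[s]$ contain each cell with probability $1-\delta$, independently
of the other cells and of $Y$.
Then
\[ \delta H(X)\leq H(X\mid W,R,Y_R)+H(W)+sw-H(Y). \]
\end{lemma}
\begin{proof}
We have $H(Y_R\mid W,R)\leq(1-\delta)sw$.
By Shearer's inequality~\cite{ChungGFS86},
$H(Y_R\mid X,W,R)\geq(1-\delta)H(Y\mid X,W)=(1-\delta)(H(Y)-H(X,W))$.
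The difference of the two left sides is the mutual information of $X$ and $Y_R$
given $W,R$.
Hence
\[ H(X,W)-H(W)-H(X\mid W,R,Y_R)\leq(1-\delta)\bigl(sw-H(Y)+H(X,W)\bigr), \]
and the lemma follows from $H(X)\leq H(X,W)$ and $H(Y)\leq sw$.
\end{proof}

Fix a structure as in Theorem~\ref{thm:lower} with $s$ cells, and write
$sw=2n+r$.
We may assume that $r\leq n$.
We define procedures called \emph{tests}.
In case~(i), the test of $x\in[n]$ outputs the size of the subtree of $x$, and we
call every node \emph{tested}.
In case~(ii), a node is tested if it has a next sibling.
If $\prerank$ is available, the test of $x\in[n]$ finds the next sibling $y$ of
$x$ and, if it exists, outputs $\prerank(y)-\prerank(x)$.
If $\preselect$ is available, the test of $(i,j)\in[n]^2$ outputs $j-i$ if
$\preselect(j)$ is the next sibling of $\preselect(i)$.
In all cases, the tests that give an output correspond one-to-one to the tested
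nodes, and they output the subtree sizes of these nodes.
After replacing $t$ by $6t$, every test probes at most $t$ cells.
As $C$ is large, $t\leq w$.

We next define a random tree.
Let $\eta>0$ be a small constant, and let $J=\lceil t/\eta\rceil$,
$\Lambda=w^{20(J+1)}$ and $\beta=\lfloor n/(4\Lambda)\rfloor$.
We take $C$ large enough to have $\beta\geq1$.
The constants $c_1,c_2,c_3$ and the constants hidden in the asymptotic notation
below do not depend on $\eta$.

A \emph{joint} is an ordered tree in which one child of the root is a marked
leaf.
Its \emph{size} is the number of unmarked nodes.
The number of joints of size $j\geq1$ is the Catalan number $C_j$, and
$\sum_{j\geq1}C_j4^{-j}=1$.
We give each joint of size $j$ probability $4^{-j}$
(these are the pieces along the spine of Kesten's tree~\cite{Kesten86}).
Draw $\beta$ infinite sequences of independent joints.
From each one keep the longest prefix of total size less than $\Lambda$, and call
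it a \emph{part}.
Stack all the kept joints in order, by identifying every marked leaf with the
root of the next joint.
At the bottom put a uniformly random tree whose size $n'\geq3n/4$ brings the
total to $n$.
Let $T$ be the resulting tree and let $Y$ be its memory content.

The nodes with subtree size at least $n'$ are exactly the roots of the joints and
the root of the bottom tree.
Therefore, $T$ and the $\beta$ sizes of the parts determine the parts and the
bottom tree.
Every choice of the parts and the bottom tree has probability at most
$4^{-(n-n')}/C_{n'-1}=O(n^{3/2}4^{-n})$.
Since $Y$ determines $T$,
\begin{equation}\label{eq:deficiency}
sw-H(Y)\leq r+O(\beta\log n).
\end{equation}

An integer $x\geq1$ is a \emph{point} of a sequence of joints if $x$ is the total
size of a prefix, and the marked leaf of the last joint of this prefix is tested.
The points of a part are the points of its sequence that are less than $\Lambda$.
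The test of the node of a point $x$ outputs $n-x$ minus the sizes of the earlier
parts.
Thus, given the sizes of the parts, the output of a test shows whether it comes
from a point, and from which one.

\begin{lemma}\label{lem:points}
An integer $x\geq2$ is a point of a sequence with probability $\Theta(x^{-1/2})$.
There are constants $c_1,c_2>0$ such that for $y\geq\ell\geq2$, the number $N$ of
points in $[y,y+\ell)$ satisfies
\[ \Pr[N>0]\leq c_1\sqrt{\ell/y}\qquad\text{and}\qquad
\Pr[N\geq2c_2\sqrt\ell]\geq c_2\sqrt{\ell/y}. \]
\end{lemma}
\begin{proof}
The size of a joint has generating function $\phi(z)=2/(1+\sqrt{1-z})-1$, and
$1/(1-\phi(z))=\frac12+\frac12(1-z)^{-1/2}$.
So $x\geq1$ is the size of a prefix with probability
$\frac12\binom{2x}{x}4^{-x}=\Theta(x^{-1/2})$.
One joint of size $2$ has a marked leaf with a next sibling, and appending it to
a prefix of size $x-2$ makes $x$ a point.
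This proves the first claim, and hence $\E N=\Theta(\ell/\sqrt y)$.

The process starts afresh at every point, so the $\ell$ positions after a point
contain $\Theta(\sqrt\ell)$ points in expectation.
Applying this to the first point of the interval, and comparing with the expected
number of points in $[y,y+2\ell)$, gives $\Pr[N>0]=O(\sqrt{\ell/y})$.
Applying it to all the points of the interval gives
$\E N^2=O(\sqrt\ell\cdot\E N)$.
For a small constant $a$, the outcomes with $N<a\sqrt\ell$ contribute at most
$a\sqrt\ell\Pr[N>0]\leq\E N/2$ to $\E N$.
By the Cauchy--Schwarz inequality,
$\Pr[N\geq a\sqrt\ell]\geq(\E N/2)^2/\E N^2=\Omega(\sqrt{\ell/y})$.
\end{proof}

Let $h=\Theta(\beta\sqrt\Lambda)$ be the expected number of points in all the
parts.
The \emph{load} of a cell is the number of these points whose tests probe it.
The expected sum of the loads is at most $th$.
The ranges $(w^{10j-5},w^{10j+5}]$ for $j\in[J]$ are disjoint, so we can fix $j$
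such that the expected sum of the loads that lie in the $j$-th range is at most
$\eta h$.
Let $G=w^{10j}$.
A cell is \emph{light} if its load is at most $G/w^5$, \emph{heavy} if its load
is greater than $Gw^5$, and \emph{medium} otherwise.
Define
\[ \delta=\frac1{2t}\qquad\text{and}\qquad g=\frac h{wG}=\Omega(\beta w^9). \]

The \emph{windows} of a part are the intervals $[aG^2,(a+1)G^2)$ for
$0\leq a<\Lambda/G^2$.
Choose a residue $o$ modulo $w$ and a threshold $\theta\in[c_2G,2c_2G]$ uniformly
at random.
A window is \emph{selected} if $a\geq w$ and $a\equiv o\pmod w$.
Let $X$ be the set of selected windows, in all the parts, that contain at least
$\theta$ points.
Entropies that involve $X$ are computed for fixed $o,\theta$ and then averaged
over $o,\theta$.

\begin{lemma}\label{lem:entropy}
$H(X)\geq c_3g\log w$ for a constant $c_3>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:points},
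$\E|X|\geq\frac\beta w\sum_{w\leq a<\Lambda/G^2}c_2/\sqrt a=\Omega(g)$.
A selected window starts at least $(w-1)G^2$ positions after the end of the
previous selected window, or after the start of its part.
Restarting the process at the first point of each window, we see that $i$ given
selected windows all contain points with probability at most
$(c_1/\sqrt{w-1})^i$.
This also bounds the probability that $X$ is this set of windows.
Therefore $H(X)\geq\E|X|\cdot\log(\sqrt{w-1}/c_1)$.
\end{proof}

The \emph{long windows} are defined like the windows, with length $w^{10}G^2$.
Let $W$ list the sizes of the parts, the addresses and contents of the heavy
cells, and the long windows that contain a point.
In expectation there are at most $th/(Gw^5)$ heavy cells and, by
Lemma~\ref{lem:points}, $O(h/(Gw^5))$ listed long windows.
Every item takes $O(w)$ bits, so
\begin{equation}\label{eq:advice}
H(W)=O(g/w^2).
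\end{equation}

\begin{lemma}\label{lem:recover}
$H(X\mid W,R,Y_R)=O(\eta\delta g\log w)$.
\end{lemma}
\begin{proof}
A decoder that knows $W$, $R$ and $Y_R$ runs all the tests, and abandons a test
when it probes a cell that is neither heavy nor in $R$.
If the test of a point probes $e$ distinct cells that are not heavy, it is
completed with probability $(1-\delta)^e\geq1/2$.
In this case the decoder gives the point the weight $(1-\delta)^{-e}$.
Let $\hat N$ be the total weight given to the points of a window, and let
$\hat X$ be the set of selected windows with $\hat N\geq\theta$.

Fix the parts and the bottom tree.
Consider a window with $N$ points, and let $\mu$ be the number of pairs of a
point of the window and a medium cell that its test probes.
The contribution of a point to $\hat N$ is a product $UV$ of independent
variables with mean $1$.
If its test probes $e'$ light cells, then $U=(1-\delta)^{-e'}$ when all of them
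are in $R$, and $U=0$ otherwise.
The variable $V$ is defined in the same way for its $e''$ medium cells.
We have
\[ \E|UV-U|=2\bigl(1-(1-\delta)^{e''}\bigr)\leq2\delta e''. \]
The variables $U$ of two points are independent unless their tests share a light
cell, and their covariance is always at most $2$.
A point shares light cells with at most $tG/w^5\leq G/w^4$ points.
So the sum of the variables $U$ in the window has mean $N$ and variance at most
$2NG/w^4$, and
\[ \E|\hat N-N|\leq2\delta\mu+\sqrt{2NG}/w^2. \]

Now sum over all the windows and average over the tree.
The values $\mu$ have expected sum at most $\eta h$.
For a nonempty window $\sqrt{2NG}\leq N+G$, and by Lemma~\ref{lem:points} the
expected number of nonempty windows is $O(h/G)$.
Thus, the expected sum of $|\hat N-N|$ is at most
$2\delta\eta h+O(h/w^2)$, which is $O(\delta\eta h)$ since $\delta\geq1/(2w)$ and
$w$ is large.
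A window is selected with probability at most $1/w$, and $\theta$ separates $N$
from $\hat N$ with probability at most $|\hat N-N|/(c_2G)$.
It follows that $\E|X\triangle\hat X|=O(\delta\eta g)$.

Both $X$ and $\hat X$ are contained in the set $\mathcal{C}$ of windows that lie
in listed long windows.
The decoder knows $\mathcal{C}$, and $\E|\mathcal{C}|=O(gw^6)$.
Compare the distribution of $X\triangle\hat X$ with the distribution that gives a
set $A\subseteq\mathcal{C}$ probability
$w^{-8|A|}(1+w^{-8})^{-|\mathcal{C}|}$.
By Gibbs' inequality,
\[ H(X\mid W,R,Y_R)\leq8\log w\cdot\E|X\triangle\hat X|
+O(w^{-8}\,\E|\mathcal{C}|)=O(\eta\delta g\log w). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $B$ be the vector of the sizes of the parts, so $H(B)=O(\beta\log n)$.
Given $B$, both $X$ and $W$ are functions of $Y$.
Apply Lemma~\ref{lem:erasure} for every value of $B$, $o$ and $\theta$, and
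average.
Since $W$ contains $B$, and conditioning on $B$ decreases $H(X)$ and $H(Y)$ by at
most $H(B)$, we obtain
\[ \delta H(X)\leq H(X\mid W,R,Y_R)+H(W)+sw-H(Y)+2H(B). \]
We have $\beta\log n=O(g/w^2)$.
By Lemmas~\ref{lem:entropy} and~\ref{lem:recover} and by
\eqref{eq:deficiency} and~\eqref{eq:advice},
\[ c_3\delta g\log w\leq O(\eta\delta g\log w)+O(g/w^2)+r. \]
For a small enough constant $\eta$ and large $n$, this gives
$r\geq\frac12c_3\delta g\log w\geq\beta\geq n/(8\Lambda)$.
Finally, $8\Lambda\leq w^{Ct}$ holds for the original value of $t$ if $C$ is
large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BenoitDMRRR05}
D.~Benoit, E.~D. Demaine, J.~I. Munro, R.~Raman, V.~Raman, and S.~S. Rao.
Representing trees of higher degree.
\emph{Algorithmica}, 43, 2005.

\bibitem{CantorK91}
D.~G. Cantor and E.~Kaltofen.
On fast multiplication of polynomials over arbitrary algebras.
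\emph{Acta Informatica}, 28, 1991.

\bibitem{ChungGFS86}
F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{J. Combinatorial Theory, Series A}, 43, 1986.

\bibitem{Czumaj15}
A.~Czumaj.
Random permutations using switching networks.
In \emph{Proc. STOC}, 2015.

\bibitem{DiaconisS81}
P.~Diaconis and M.~Shahshahani.
Generating a random permutation with random transpositions.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 57, 1981.

\bibitem{FarzanM14}
A.~Farzan and J.~I. Munro.
A uniform paradigm to succinctly encode various families of trees.
\emph{Algorithmica}, 68, 2014.

\bibitem{FredmanKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31, 1984.

\bibitem{Golynski09}
A.~Golynski.
Cell probe lower bounds for succinct data structures.
In \emph{Proc. SODA}, 2009.

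\bibitem{HintonC93}
G.~E. Hinton and D.~van Camp.
Keeping the neural networks simple by minimizing the description length of the
weights.
In \emph{Proc. COLT}, 1993.

\bibitem{HuLYZZ25}
Y.~Hu, J.~Liang, H.~Yu, J.~Zhang, and R.~Zhou.
Optimal static dictionary with worst-case constant query time.
In \emph{Proc. STOC}, 2025. arXiv:2412.10655.

\bibitem{Jacobson89}
G.~Jacobson.
Space-efficient static trees and graphs.
In \emph{Proc. FOCS}, 1989.

\bibitem{JanssonSS12}
J.~Jansson, K.~Sadakane, and W.-K. Sung.
Ultra-succinct representation of ordered trees with applications.
\emph{J. Computer and System Sciences}, 78, 2012.

\bibitem{Kesten86}
H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22, 1986.

\bibitem{LiebeckS04}
M.~W. Liebeck and A.~Shalev.
Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients
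and random walks.
\emph{J. Algebra}, 276, 2004.

\bibitem{LiuY20}
M.~Liu and H.~Yu.
Lower bound for succinct range minimum query.
In \emph{Proc. STOC}, 2020. arXiv:2004.05738.

\bibitem{MunroRRR12}
J.~I. Munro, R.~Raman, V.~Raman, and S.~S. Rao.
Succinct representations of permutations and functions.
\emph{Theoretical Computer Science}, 438, 2012.

\bibitem{MunroR01}
J.~I. Munro and V.~Raman.
Succinct representation of balanced parentheses and static trees.
\emph{SIAM J. Computing}, 31, 2001.

\bibitem{NavarroS14}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Trans. Algorithms}, 10, 2014.

\bibitem{OpenAI26}
OpenAI.
Optimal-order mixing of the Thorp shuffle.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Patrascu08}
M.~P\u{a}tra\c{s}cu.
Succincter.
In \emph{Proc. FOCS}, 2008.

\bibitem{PatrascuV10}
M.~P\u{a}tra\c{s}cu and E.~Viola.
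Cell-probe lower bounds for succinct partial sums.
In \emph{Proc. SODA}, 2010.

\bibitem{Sagan01}
B.~E. Sagan.
\emph{The Symmetric Group}.
Springer, second edition, 2001.

\bibitem{Tsur18}
D.~Tsur.
Representation of ordered trees with a given degree distribution.
arXiv:1807.00371, 2018.

\bibitem{Viola09}
E.~Viola.
Cell-probe lower bounds for prefix sums.
arXiv:0906.1370, 2009.

\bibitem{Yu20}
H.~Yu.
Nearly optimal static Las Vegas succinct dictionary.
In \emph{Proc. STOC}, 2020.

\end{thebibliography}
\end{document}
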